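\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Slip}{\operatorname{Slip}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A characterization of limits of ideals of points\\ in the case of projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

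\begin{document}
\maketitle

\begin{abstract}
We show that a homogeneous ideal $I\subseteq S=\Bbbk[\alpha_0,\alpha_1,\alpha_2]$ with the Hilbert function of a finite set of points is a limit of ideals of points if and only if $S/I$ embeds in a finitely generated graded module $X$ with cokernel isomorphic to $H^0_\mm(X)$. In more variables this condition is necessary but not sufficient. For the Hilbert function of $r$ general points of the plane we also give a sufficient condition on the Hilbert function $f$ of the saturation: it is enough that $r-f(d)\geq \frac{3+\sqrt5}{2}\,(r-f(d+1))$ in each degree $d$ in which $I$ is not saturated. The constant is optimal.
\end{abstract}

\section{Introduction}\label{s:intro}

The border apolarity lemma of Buczy\'nska and Buczy\'nski \cite{BB} says that a form has border rank at most $r$ exactly when its annihilator contains a limit of ideals of $r$ general points. To use the lemma at full strength one has to recognize such limits among all ideals with the same Hilbert function. We study this question, mainly for the projective plane.

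We follow the notation of \cite{Man}. The field $\Bbbk$ is algebraically closed, of any characteristic. Let $S=\Bbbk[\alpha_0,\ldots,\alpha_n]$ be standard graded, with irrelevant ideal $\mm$, and write $\overline I$ for the saturation of a homogeneous ideal $I$. Let $h$ be the Hilbert function of a length $r$ subscheme of $\PP^n$. The multigraded Hilbert scheme $\Hilb_S^h$ of \cite{HS} parametrizes the ideals $I$ with $H_{S/I}=h$. The closure in it of the set of saturated ideals of $r$ distinct points is denoted by $\Slip_{h,n}$. For $h_{r,n}(d)=\min\{\dim S_d,r\}$ we write $\Slip_{r,n}$; this set is irreducible of dimension $nr$. Points $[I]$ are closed points, modules are graded, and homomorphisms have degree zero. We write $\Gamma(X)=H^0_\mm(X)$ for the submodule of elements of $X$ killed by a power of $\mm$.

Ma\'ndziuk proved a necessary condition for $[I]\in\Slip_{h,n}$ in terms of the powers of $I$ \cite[Thm.~1.1]{Man}. He also proved a sufficient condition for the plane: a point $[I]\in\Hilb_S^{h_{r,2}}$ is in $\Slip_{r,2}$ if $I$ and $\overline I$ differ in at most one degree \cite[Thm.~1.3]{Man}. Jelisiejew and Ma\'ndziuk \cite{JM} found cohomological necessary conditions and described the limits with Hilbert function $(1,r,r,\ldots)$ for $r\leq5$. Ideals whose saturation is a complete intersection are studied in \cite{MV}, and further necessary conditions are given in \cite{Man23,Man26}. For Hilbert functions adjacent to $h$, limits in the plane were constructed by De Naeghel and Van den Bergh \cite{DV}. These works do not give a condition that is both necessary and sufficient for all ideals in three variables.

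We consider the following condition on $I$:
\begin{equation}\label{eq:dagger}
\begin{gathered}
\text{there exist a finitely generated $S$-module $X$ and an exact sequence}\\
0\to S/I\to X\to\Gamma(X)\to0.
\end{gathered}\tag{$\dagger$}
\end{equation}
A saturated ideal satisfies it with $X=S/I$. Our first result is proved in Sections~\ref{s:necessary} and~\ref{s:plane}.

\begin{theorem}\label{t:criterion}
Let $h$ be the Hilbert function of a zero-dimensional subscheme of $\PP^n$ and let $[I]\in\Hilb_S^h$.
\begin{itemize}\itemsep0em
\item[(i)] If $[I]\in\Slip_{h,n}$, then $I$ satisfies \eqref{eq:dagger}.
\item[(ii)] If $n=2$, then $[I]\in\Slip_{h,2}$ if and only if $I$ satisfies \eqref{eq:dagger}.
\end{itemize}
\end{theorem}

Part (i) implies the obstruction of \cite[Thm.~1.2]{JM} for points in $\PP^n$, see Remark~\ref{r:JM}. Part (ii) fails for every $n\geq3$, see Example~\ref{e:space}. When $I$ and $\overline I$ differ in one degree, condition \eqref{eq:dagger} can be decided from one Betti number, for any $h$.

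\begin{corollary}\label{c:one_degree}
Let $n=2$ and $[I]\in\Hilb_S^h$. If $\overline I/I$ is concentrated in degree $d$, then $[I]\in\Slip_{h,2}$ if and only if $\beta_{2,d+3}(S/\overline I)\geq\dim_\Bbbk\overline I/I$.
\end{corollary}

In Section~\ref{s:numerical} we look for conditions which, like that of \cite[Thm.~1.3]{Man}, involve only the Hilbert function of the saturation. Put
\[
\lambda=\frac{3+\sqrt5}{2},\qquad\text{so that }\lambda+\lambda^{-1}=3.
\]

\begin{theorem}\label{t:golden}
Let $n=2$, let $[I]\in\Hilb_S^{h_{r,2}}$ and let $f$ be the Hilbert function of $S/\overline I$. If
\begin{equation}\label{eq:star}
r-f(d)\geq\lambda\,\big(r-f(d+1)\big)\quad\text{for every $d$ with }f(d)\neq h_{r,2}(d),\tag{$\star$}
\end{equation}
then $[I]\in\Slip_{r,2}$. The statement becomes false if $\lambda$ is replaced by any smaller number.
\end{theorem}

If $f$ differs from $h_{r,2}$ only in degree $d$, then $f(d+1)=r$ and \eqref{eq:star} holds. Thus Theorem~\ref{t:golden} contains \cite[Thm.~1.3]{Man}. It allows the two functions to differ in arbitrarily many degrees, see Example~\ref{e:many}. For two degrees, which are necessarily consecutive, we obtain a complete answer. Let $\mathcal H_f$ be the set of those $[I]\in\Hilb_S^{h_{r,2}}$ for which $H_{S/\overline I}=f$.

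\begin{theorem}\label{t:two_degrees}
Let $f$ be the Hilbert function of a length $r$ subscheme of $\PP^2$. Assume that it differs from $h_{r,2}$ exactly in degrees $d$ and $d+1$. Put $\varepsilon_j=h_{r,2}(j)-f(j)$ and $\delta_j=r-f(j)$. Then $\mathcal H_f\subseteq\Slip_{r,2}$ if and only if
\[
\chi:=\varepsilon_d\delta_d+\varepsilon_{d+1}\delta_{d+1}-3\varepsilon_d\delta_{d+1}>0.
\]
\end{theorem}

We do not classify the functions $f$ with $\mathcal H_f\subseteq\Slip_{r,2}$ that differ from $h_{r,2}$ in three or more degrees, and we give no bound on the size of $X$ in \eqref{eq:dagger}.

The shape of \eqref{eq:dagger} is modelled on the description of degenerations of modules by exact sequences, due to Riedtmann \cite{Rie} and Zwara \cite{Zwa}. The idea of encoding a family over a discrete valuation ring by its intermediate cohomology appears, for space curves, in the triads of Hartshorne, Martin-Deschamps and Perrin \cite{HMP}. The constant $\lambda$ comes from the Kronecker quiver with three arrows.

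\section{A necessary condition in arbitrary dimension}\label{s:necessary}

For a $\Bbbk$-algebra $R$ and a $\Bbbk$-vector space $M$ we write $M_R=M\otimes_\Bbbk R$.

\subsection{Proof of Theorem \ref{t:criterion}(i)}

\begin{proof}[Proof of Theorem \ref{t:criterion}(i)]
The saturated ideals form an open subset of $\Hilb_S^h$ by \cite[Thm.~1.4]{JM}, and $[I]$ is in its closure. Take a curve through $[I]$ meeting this subset and normalize it. We obtain a discrete valuation ring $R$, with uniformizer $t$ and residue field $\Bbbk$, and a graded quotient $\mathcal A$ of $S_R$ with the following properties. Each $\mathcal A_d$ is free of rank $h(d)$, we have $\mathcal A/t\mathcal A=S/I$, and the ideal of the generic fiber is saturated. In particular $\Gamma(\mathcal A)=0$.

Choose $\ell\in S_1$ vanishing at no point of $\Proj S/I$. By Nakayama's lemma there is $d_0$ such that for $d\geq d_0$ the map $\ell\colon\mathcal A_d\to\mathcal A_{d+1}$ is a surjection of free modules of rank $r$, hence a bijection. So every graded piece of the localization $\mathcal A_\ell$ is free of rank $r$, and $\mathcal A\to\mathcal A_\ell$ is bijective in degrees at least $d_0$. The kernel of this map lies in $\Gamma(\mathcal A)=0$. Define
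\[
\mathcal B=\{x\in\mathcal A_\ell\mid t^kx\in\mathcal A\text{ for some }k\},\qquad T=\mathcal B/\mathcal A,\qquad X=\mathcal B/t\mathcal A.
\]
Each $T_d$ is a finitely generated torsion $R$-module, and $T_d=0$ unless $0\leq d<d_0$. Hence $T$ is finite dimensional over $\Bbbk$. The submodules $\mathcal A/t\mathcal A$ and $t\mathcal B/t\mathcal A\cong T$ of $X$ give exact sequences
\[
0\to S/I\to X\to T\to0,\qquad 0\to T\to X\to\mathcal B/t\mathcal B\to0.
\]
By the first one, $X$ is finitely generated over $S$. Since $\mathcal B\cap t\mathcal A_\ell=t\mathcal B$, the module $\mathcal B/t\mathcal B$ embeds in $\mathcal A_\ell/t\mathcal A_\ell$, on which $\ell$ acts bijectively. Therefore the second sequence shows that $\Gamma(X)\cong T$.
\end{proof}

\begin{remark}\label{r:JM}
By \cite[Thm.~1.2]{JM}, the ideal $I$ is not a limit of saturated ideals if $\Ext^1_S(J/I,S/J)_0=0$ for some $I\subsetneq J\subseteq\overline I$. Such an ideal violates \eqref{eq:dagger}. Indeed, let $q\colon X\to\Gamma(X)$ be a surjection with kernel $S/I$ and put $N=J/I$. If $T\subseteq\Gamma(X)$ is an iterated extension of $k$ copies of $N$, then the sequence $0\to S/J\to q^{-1}(T)/N\to T\to0$ splits. The preimage in $X$ of a complement of $S/J$ is an iterated extension of $k+1$ copies of $N$, so it again lies in $\Gamma(X)$. Starting from $T=N$, we contradict the finiteness of the length of $\Gamma(X)$.
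\end{remark}

\subsection{The condition is not sufficient in higher dimension}

We use the ideal of \cite[Rmk.~4.19]{Man}.

\begin{example}\label{e:space}
Let $n\geq3$ and $h=h_{6,3}$, and consider
\[
I=(\alpha_0^2\alpha_1,\alpha_0\alpha_1^2,\alpha_0\alpha_2,\alpha_0\alpha_3,\alpha_1\alpha_2,\alpha_1\alpha_3,\alpha_2^4)+(\alpha_4,\ldots,\alpha_n).
\]
By \cite[Thm.~1.1]{Man}, every $[I']\in\Slip_{h,n}$ satisfies $H_{S/I'^2}(6)\geq6(n+1)$. Counting monomials gives $H_{S/I^2}(6)=23+6(n-3)=6n+5$, so $[I]\notin\Slip_{h,n}$.

Let $X=S/I\oplus\Bbbk x$, where $\deg x=2$, $\alpha_3x=\alpha_2^3$ and $\alpha_ix=0$ for $i\neq3$. This is an $S$-module because $\alpha_i\alpha_2^3\in I$ for $i\neq3$. For $y\in(S/I)_2$ the element $\alpha_3^{k+1}(x+y)$ contains the monomial $\alpha_2^3\alpha_3^k$ with coefficient one. Hence $\Gamma(X)=\overline I/I=\Bbbk\alpha_0\alpha_1$. This module is isomorphic to $X/(S/I)$, so $I$ satisfies \eqref{eq:dagger}.
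\end{example}

\section{Sufficiency in the case of projective plane}\label{s:plane}

From now on $n=2$ and $R=\Bbbk[t]_{(t)}$.

\subsection{Deforming free resolutions}

Let $[I]\in\Hilb_S^h$ and let $0\to F_2\to F_1\to F_0\to I\to0$ be a graded free resolution, not necessarily minimal. With $G^k=\Hom_S(F_k,S(-3))$ we get the \emph{dual complex}
\[
G^0\xrightarrow{\ b\ }G^1\xrightarrow{\ a\ }G^2.
\]
Put $P(I)=\coker a=\Ext^3_S(S/I,S(-3))$. By local duality, $P(I)_{-d}$ is dual to $(\overline I/I)_d$. In particular $I$ is saturated if and only if $P(I)=0$. The next two lemmas are standard.

\begin{lemma}\label{l:deform}
Let $G^0_R\xrightarrow{b_t}G^1_R\xrightarrow{a_t}G^2_R$ be a complex of $S_R$-modules which reduces to $(b,a)$ modulo $t$. Then there is a morphism $\xi\mapsto[I_\xi]$ from a neighborhood of $0\in\mathbb A^1$ to $\Hilb_S^h$ such that $I_0=I$ and $(b_\xi,a_\xi)$ is a dual complex of $I_\xi$. If $[I]\notin\Slip_{h,2}$, then $[I_\xi]\notin\Slip_{h,2}$ for general $\xi$.
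\end{lemma}
\begin{proof}
Dualizing back gives a complex $(F_\bullet)_R$ which in each degree consists of finite free $R$-modules and which reduces to a resolution of $I$. Hence it resolves an $R$-flat module $\mathcal M$ with $\mathcal M/t\mathcal M=I$. At the points of $\{t=0\}$ outside the zero set of $I$, the module $\mathcal M$ is free of rank one. So $\Hom(\mathcal M,S_R)$ is reflexive of rank one. As $S_R$ is factorial, it is free on one homogeneous generator $\varphi$, and $\varphi$ is an isomorphism at those points.

Since $I$ has height two, the reduction $I\to S$ of $\varphi$ is multiplication by a form. This form has no zeros outside the zero set of $I$, so it is a non-zero constant. Thus $\varphi$ has degree zero and is a split injection of $R$-modules in each degree. Its image is an $R$-point of $\Hilb_S^h$. By generic flatness this point and its resolution extend over a neighborhood of $0$. The last claim holds because $\Slip_{h,2}$ is closed.
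\end{proof}

\begin{lemma}\label{l:saturated}
If $[I]\in\Hilb_S^h$ and $I$ is saturated, then $[I]\in\Slip_{h,2}$.
\end{lemma}
\begin{proof}
By \cite{GMR} there is a reduced scheme with Hilbert function $h$; let $I'$ be its ideal. Both $I$ and $I'$ have resolutions of length one. After adding trivial summands these have the same free modules. Join the two matrices by a line and apply Lemma~\ref{l:deform} at both of them. The two families agree for general $\xi$, since an ideal of height two is determined by its isomorphism class as a module. A general $I_\xi$ is saturated, as it has projective dimension one, and it defines a reduced scheme, as $I'$ does.
\end{proof}

The following proposition is our main tool. It removes a submodule of $P(I)$ by a deformation.

\begin{proposition}\label{p:remove}
Let $H$ be a submodule of $G^2$ containing $\im a$. Let $W$ be an $S$-module of finite length with a nilpotent endomorphism $\tau$. Let $\pi\colon H\to W$ and $\psi\colon G^1\to W$ be homomorphisms such that:
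\begin{itemize}\itemsep0em
\item[(1)] $\pi a=\tau\psi$ and $\psi b=0$;
\item[(2)] $\pi$ induces an isomorphism $H/\im a\to W/\tau W$;
\item[(3)] $\psi(\ker a)=\ker\tau$.
\end{itemize}
Then there is a family as in Lemma~\ref{l:deform} with $P(I_\xi)\cong G^2/H$ for general $\xi$.
\end{proposition}
\begin{proof}
Make $W$ an $S_R$-module by letting $t$ act as $\tau$. Let $\Pi\colon H_R\to W$ be the $R$-linear extension of $\pi$, and let $K=\ker\Pi$. By (2) and Nakayama's lemma, $\Pi$ is surjective. Choose $\Psi\colon G^1_R\to H_R$ with $\Pi\Psi=\psi$ on $G^1$ and put
\[
a_t=a-t\Psi.
\]
By (1) we have $\im a_t\subseteq K$. We claim that equality holds. By Nakayama's lemma, applied in each degree, it suffices to show that every $x\in K$ lies in $\im a_t+tK$.

The reduction $x_0\in H$ of $x$ satisfies $\pi(x_0)\in\tau W$, so $x_0\in\im a$ by (2). After subtracting an element of $\im a_t$ we may assume that $x=tx'$ with $x'\in H_R$. Then $\Pi(x')\in\ker\tau$, so by (3) we have $\Pi(x')=\psi(y)$ for some $y\in\ker a$. Now $x'-\Psi(y)\in K$ and
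\[
x=t\big(x'-\Psi(y)\big)-a_t(y).
\]
This proves the claim.

Let $g$ be an element of a homogeneous basis of $G^0$. By (1) we have $\Psi(bg)\in K$, so $\Psi(bg)=a_t(g')$ for some $g'\in G^1_R$ of the same degree. Put $b_t(g)=bg+tg'$. Then $a_tb_t=0$ and Lemma~\ref{l:deform} applies. Finally, $t^kH_R\subseteq\im a_t\subseteq H_R$ for some $k$, so $\im a_\xi=H$ for general $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{t:criterion}(ii)}

\begin{proof}[Proof of Theorem \ref{t:criterion}(ii)]
Let $0\to S/I\to X\to T\to0$ be exact, with $T\cong\Gamma(X)$. Write $D^j=\Ext^j_S(-,S(-3))$. We have an exact sequence
\begin{equation}\label{eq:long}
D^2(S/I)\to D^3(T)\xrightarrow{\ \tau\ }D^3(X)\to D^3(S/I)\to0.
\end{equation}
Let $(K^\bullet,\partial)$ be obtained by applying $\Hom_S(-,S(-3))$ to the minimal free resolution of $T$. By the horseshoe lemma, $X$ has a free resolution whose dual ends with
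\[
K^1\oplus G^0\xrightarrow{\left(\begin{smallmatrix}\partial&\omega'\\0&b\end{smallmatrix}\right)}K^2\oplus G^1\xrightarrow{\left(\begin{smallmatrix}\partial&\omega\\0&a\end{smallmatrix}\right)}K^3\oplus G^2\to0.
\]
Define $\pi\colon G^2\to D^3(X)$ by $\pi(g)=[(0,g)]$ and $\psi\colon G^1\to D^3(T)$ by $\psi(g)=-[\omega g]$. For $g\in G^1$ the element $(\omega g,ag)$ is a coboundary, so $\pi a=\tau\psi$. From $\omega b=-\partial\omega'$ we get $\psi b=0$. On $\ker a$, the map $\psi$ induces the first map of \eqref{eq:long} up to sign, so $\psi(\ker a)=\ker\tau$. Also by \eqref{eq:long}, $\pi$ induces an isomorphism $\coker a\to\coker\tau$.

The module $X/\Gamma(X)$ has positive depth, so $D^3(X/\Gamma(X))=0$. Therefore
\[
D^3(X)\cong D^3(\Gamma(X))\cong D^3(T),
\]
and we may regard $\tau$ as an endomorphism of a module of finite length. By Fitting's lemma this module is $W\oplus W'$, with $\tau$ nilpotent on $W$ and invertible on $W'$. Composing $\pi$ and $\psi$ with the projection to $W$, we obtain the data of Proposition~\ref{p:remove} with $H=G^2$. So $I$ is a limit of saturated ideals, and $[I]\in\Slip_{h,2}$ by Lemma~\ref{l:saturated}. The converse is part (i).
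\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one_degree}]
Put $N=\overline I/I\cong\Bbbk(-d)^s$. The Koszul complex shows that $\Ext^j_S(\Bbbk,N)_d=0$ for $j>0$ and that $\Ext^1_S(\Bbbk,-)_d\cong\Tor_2^S(\Bbbk,-)_{d+3}$. Hence
\[
\Ext^1_S(\Bbbk,S/I)_d\cong\Ext^1_S(\Bbbk,S/\overline I)_d,
\]
and this space has dimension $\beta=\beta_{2,d+3}(S/\overline I)$.

If \eqref{eq:dagger} holds, we get an exact sequence
\[
0\to N_d\to\Hom_S(\Bbbk,X)_d\to\Hom_S(\Bbbk,\Gamma(X))_d\to\Ext^1_S(\Bbbk,S/I)_d.
\]
The two middle terms have equal dimensions, so $\beta\geq s$.

Conversely, let $\beta\geq s$. Then $s$ linearly independent classes define an extension $0\to S/I\to X\to\Bbbk(-d)^s\to0$. They remain independent in $\Ext^1_S(\Bbbk,S/\overline I)_d$, so $X/N$ has zero socle. Thus $\Gamma(X)=N$ and \eqref{eq:dagger} holds.
\end{proof}

\section{Conditions on the Hilbert function of the saturation}\label{s:numerical}

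In this section $h=h_{r,2}$ and $V=S_1$. We define $e$ by $\dim S_{e-1}\leq r<\dim S_e$. For $[I]\in\Hilb_S^h$ we write $f=H_{S/\overline I}$. If $d<e$, then $f(d)\neq h(d)$ means that $\overline I_d\neq0$. If $d\geq e$, it means that $f(d)<r$.

\begin{remark}\label{r:onto}
The natural map $\Slip_{r,2}\to\mathcal{H}ilb_r(\PP^2)$ is surjective, since it is proper and dominant \cite[Rmk.~4.7]{Man}. If $f(e)=r$, then $I=\overline I_{\geq e}$ is the only point of $\Hilb_S^h$ with saturation $\overline I$. So in this case $[I]\in\Slip_{r,2}$.
\end{remark}

We will reach the case $f(e)=r$ by applying Proposition~\ref{p:remove} repeatedly with $\tau=0$.

\subsection{Algebraic preparations}

A \emph{Kronecker module} $E$ is a linear map $V\otimes E_0\to E_1$ with $E_0,E_1$ finite dimensional, that is, a finite $S$-module in degrees $0$ and $1$. Its dimension vector is $(\dim E_0,\dim E_1)$. Put
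\[
\langle x,y\rangle=x_0y_0+x_1y_1-3x_0y_1.
\]
We call $E$, of dimension vector $x$, \emph{generic} if $\langle y,x-y\rangle\geq0$ for the dimension vector $y$ of every submodule of $E$. The next lemma is a standard count, see \cite{Sch}.

\begin{lemma}\label{l:kronecker}
Generic Kronecker modules form a dense open subset of $\Hom_\Bbbk(V\otimes E_0,E_1)$.
\end{lemma}
\begin{proof}
Pairs of subspaces of dimensions $y_0,y_1$ form a projective variety of dimension $y_0(x_0-y_0)+y_1(x_1-y_1)$. That a given pair is a submodule amounts to $3y_0(x_1-y_1)$ independent linear conditions. So the modules with a submodule of dimension vector $y$ form a closed set of codimension at least $-\langle y,x-y\rangle$.
\end{proof}

\begin{lemma}\label{l:growth}
If $M$ is a finitely generated $S$-module generated in degree $0$, then $\dim M_{i+1}\leq2\dim M_i$ for all $i\geq1$.
\end{lemma}
\begin{proof}
Passing to an initial submodule, we reduce to the case where $M$ is the quotient of $S$ by a monomial ideal. Let each monomial $m=\alpha_0^{m_0}\alpha_1^{m_1}\alpha_2^{m_2}$ of degree $i+1$ outside the ideal give weight $m_j$ to $m/\alpha_j$. It gives $i+1$ in total, and a monomial of degree $i$ receives at most $i+3$. Hence $(i+1)\dim M_{i+1}\leq(i+3)\dim M_i$.
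\end{proof}

Assume now that $f(e)<r$, and let $\sigma\geq e$ be the largest integer with $f(\sigma)<r$. Take the dual complex of the \emph{minimal} resolution of $I$. We shift its grading, and that of $P=P(I)$, so that $P_i$ is dual to $(\overline I/I)_{\sigma-i}$. Generators of $G^k$ of degree $i$ then correspond to generators of $F_k$ of degree $\sigma+3-i$. Put
\[
c_i=r-f(\sigma-i),\qquad p_i=\dim P_i=h(\sigma-i)-f(\sigma-i).
\]
We have $p_i\leq c_i$, with equality if $\sigma-i\geq e$. Both numbers vanish for $i<0$.

The local cohomology of $S/I$ vanishes in degrees above $\sigma$, so $\operatorname{reg}I\leq\sigma+2$. Hence $G^0$ is generated in degrees at least $1$ and $G^1$ in degrees at least $0$. Since $G^2\to P$ is a minimal free cover, $G^2$ is also generated in degrees at least $0$. We use the following notation:
\begin{itemize}\itemsep0em
\item $g_i$ is the number of generators of $G^0$ of degree $i$;
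\item $\Omega=\ker a$ and $U_i=(G^1/\mm G^1)_i$;
\item $Y_i$ is the image of $\Omega_i$ in $U_i$, and $y_i=\dim Y_i$;
\item $\nu_i$ is the rank of the Koszul differential $\bigwedge^2V\otimes P_{i-2}\to V\otimes P_{i-1}$.
\end{itemize}

\begin{lemma}\label{l:count}
If $\sigma-i\geq e-2$, then $y_i-g_i=c_i-3c_{i-1}+\nu_i$. Moreover $G^1_0\subseteq\Omega$ and $\dim G^1_0=c_0$.
\end{lemma}
\begin{proof}
We have $U_i/Y_i\cong(\im a/\mm\im a)_i\cong\Tor_1^S(P,\Bbbk)_i$ and $(G^2/\mm G^2)_i\cong\Tor_0^S(P,\Bbbk)_i$. The Koszul complex gives
\[
\dim\Tor_0^S(P,\Bbbk)_i-\dim\Tor_1^S(P,\Bbbk)_i=p_i-3p_{i-1}+\nu_i.
\]
With $d=\sigma-i$ it follows that
\[
y_i-g_i=\big(\beta_{1,d+3}(I)-\beta_{0,d+3}(I)-\beta_{2,d+3}(I)\big)+p_i-3p_{i-1}+\nu_i.
\]
The expression in brackets equals $h(d+3)-3h(d+2)+3h(d+1)-h(d)$. As $h(d+3)=h(d+2)=r$, this is $(c_i-p_i)-3(c_{i-1}-p_{i-1})$, which proves the formula. Finally $a(G^1_0)\subseteq(\mm G^2)_0=0$, so $\dim G^1_0=y_0=c_0$.
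\end{proof}

\begin{lemma}\label{l:general_b}
Suppose that $[I]\notin\Slip_{r,2}$. We can replace $I$ by an ideal outside $\Slip_{r,2}$ with the same module $P$ and with $g_iy_i=0$ for all $i$. After that, keeping $a$ and $G^0$ fixed, we can move $b$ into any given dense open subset of $\Hom_S(G^0,\Omega)_0$, so that the resolution stays minimal and the ideal stays outside $\Slip_{r,2}$.
\end{lemma}
\begin{proof}
Among the ideals outside $\Slip_{r,2}$ with the given $P$, choose one for which the rank of $G^1$ is least. For $b'\in\Hom_S(G^0,\Omega)_0$ apply Lemma~\ref{l:deform} to $b_t=b+t(b'-b)$ and $a_t=a$. A general $I_\xi$ is outside $\Slip_{r,2}$ and has the same $P$. If $g_iy_i\neq0$, we can choose $b'$ with a non-zero constant entry. Then the resolution of $I_\xi$ is not minimal, which contradicts our choice. So $g_iy_i=0$ for all $i$, and every $b'$ has entries in $\mm$. For the second claim take $b'$ in the given open subset.
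\end{proof}

For the rest of this subsection and in the next one we assume that $g_iy_i=0$ for all $i$. For $\sigma-i\geq e-2$, Lemma~\ref{l:count} then gives
\begin{equation}\label{eq:gy}
g_i=\max\{0,\,3c_{i-1}-c_i-\nu_i\},\qquad y_i\geq c_i-3c_{i-1}+\nu_i.
\end{equation}
Note that $\nu_1=0$. If $c_1<3c_0$, then $g_1=3c_0-c_1$ and $y_1=0$, so $\Omega_1=V\otimes G^1_0$. By Lemma~\ref{l:kronecker}, for general $b$ the Kronecker module
\begin{equation}\label{eq:E}
E_0=G^1_0,\qquad E_1=(V\otimes G^1_0)/b(G^0_1)
\end{equation}
is then generic of dimension vector $(c_0,c_1)$.

\begin{lemma}\label{l:step}
Suppose that $[I]\notin\Slip_{r,2}$. Let $P'\subseteq P$ be a submodule and put $q_i=\dim P'_i$. Assume that there is $\psi\colon G^1\to P'$ such that $\psi b=0$ and $\psi(G^1_0)$ generates $P'$. Then there is $[I']\in\Hilb_S^h\setminus\Slip_{r,2}$ with $H_{S/\overline{I'}}(\sigma-i)=f(\sigma-i)+q_i$ for all $i$.
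\end{lemma}
\begin{proof}
We have $\psi(\Omega)=P'$ because $G^1_0\subseteq\Omega$. Apply Proposition~\ref{p:remove} with $W=P'$ and $\tau=0$, where $H$ is the preimage of $P'$ in $G^2$ and $\pi$ is the projection.
\end{proof}

\subsection{Linear parts of general syzygies}

We will construct $\psi$ degree by degree. The next proposition shows that under \eqref{eq:star} there is no obstruction beyond the first step. If $g_i>0$, then $y_i=0$, so $\Omega_i\subseteq\mm G^1$. Every element of $\Omega_i$ then has a \emph{linear part} in $(\mm G^1/\mm^2G^1)_i=V\otimes U_{i-1}$.

\begin{proposition}\label{p:linear}
Let $i\geq2$ satisfy $\sigma-i\geq e-2$ and $g:=g_i>0$. Assume that
\[
c_i\geq\lambda c_{i-1},\qquad c_{i-1}\geq\lambda c_{i-2},\qquad c_{i-1}\geq4.
\]
Let $L\subseteq V\otimes U_{i-1}$ be the space of linear parts of elements of $\Omega_i$. Then for general $\ell_1,\ldots,\ell_g\in L$ the map
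\[
\Hom_\Bbbk(U_{i-1},V)\to(S_2)^g,\qquad\theta\mapsto\big(\theta(\ell_1),\ldots,\theta(\ell_g)\big),
\]
is surjective. Here $\theta(v\otimes u)=v\cdot\theta(u)$.
\end{proposition}
\begin{proof}
Write $U=U_{i-1}$, $Y=Y_{i-1}$, $c=c_{i-1}$, $p=p_{i-2}=c_{i-2}$ and $w=\lfloor c/\lambda\rfloor$. Since $3c-c_i\leq c/\lambda$, the assumptions and \eqref{eq:gy} give
\begin{equation}\label{eq:bounds}
p\leq w,\qquad g\leq w-\nu_i,\qquad c-2w\geq2.
\end{equation}
The last inequality follows from $c\geq4$ if $w=1$, and from $c-2w>(\lambda-2)w>1$ if $w\geq2$.

For $v\in V$ and $\eta\in S_2^*$ let $v\hook\eta\in V^*$ be the functional $v'\mapsto\eta(vv')$, and set $(v\otimes u)\hook\eta=(v\hook\eta)\otimes u$. By duality, we have to show that for general $\ell_k$ the equation
\begin{equation}\label{eq:bad}
\ell_1\hook\eta_1+\cdots+\ell_g\hook\eta_g=0\quad\text{in }V^*\otimes U
\end{equation}
has no non-zero solution $(\eta_k)\in(S_2^*)^g$. To a non-zero tuple $(\eta_k)$ we attach its span $\Sigma\subseteq S_2^*$, the space of conics $Q=\Sigma^\perp\subseteq S_2$, and the numbers
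\[
s=\dim\Sigma,\qquad s_1=\dim(V\hook\Sigma)=3-\dim\{v\in V\mid vV\subseteq Q\},\qquad s_3=\dim S_3/VQ.
\]
For fixed $(\eta_k)$, equation \eqref{eq:bad} imposes $\rho(\Sigma)$ independent linear conditions on $L^g$, where $\rho(\Sigma)$ is the rank of the contraction $L\otimes\Sigma\to V^*\otimes U$.

\smallskip
\emph{Step 1: elements of $L$.} Multiplying $\Omega_{i-1}$ by $V$ shows that $V\otimes Y\subseteq L$. To find more elements, let $Z_2\subseteq\bigwedge^2V\otimes P_{i-2}$ be the space of Koszul cycles, and let $B\subseteq Z_1\subseteq V\otimes P_{i-2}$ be the spaces of Koszul boundaries and cycles. Then $Z_2$ has codimension $\nu_i$ and $\dim B=\nu_{i-1}$. The map
\[
\Delta\big((v\wedge v')\otimes x\big)=v\otimes(v'\otimes x)-v'\otimes(v\otimes x)
\]
sends $Z_2$ into $V\otimes Z_1$.

Choose a graded $\Bbbk$-linear section $x\mapsto\widetilde x$ of $G^2\to P$, and a linear map $\kappa\colon V\otimes P_{i-2}\to G^1_{i-1}$ with $a\kappa(v\otimes x)=v\widetilde x-\widetilde{vx}$. On $Z_1$ the map $a\kappa$ induces the connecting isomorphism of Koszul homology
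\[
Z_1/B\cong(\im a/\mm\im a)_{i-1}\cong U/Y.
\]
For $\zeta=\sum(v\wedge v')\otimes x\in Z_2$ consider $\sum\big(v\kappa(v'\otimes x)-v'\kappa(v\otimes x)\big)\in G^1_i$. Its image under $a$ is $\sum\big(v'\,\widetilde{vx}-v\,\widetilde{v'x}\big)$, which is zero because $\zeta$ is a cycle. Its linear part, taken modulo $V\otimes Y$, is the class of $\Delta\zeta$. So the image of $L$ in $V\otimes(U/Y)=V\otimes(Z_1/B)$ contains the image of $\Delta(Z_2)$.

\smallskip
\emph{Step 2: a lower bound for $\rho(\Sigma)$.} Consider the map
\[
\textstyle\bigwedge^2V\otimes\Sigma\to(V\hook\Sigma)\otimes V,\qquad(v\wedge v')\otimes\eta\mapsto(v\hook\eta)\otimes v'-(v'\hook\eta)\otimes v.
\]
Under the identifications $\bigwedge^2V\cong V^*$ and $V\cong\bigwedge^2V^*$, it is a restriction of the last map in the exact Koszul sequence $0\to S_3^*\to V^*\otimes S_2^*\to\bigwedge^2V^*\otimes V^*$. Its kernel is therefore $(VQ)^\perp\subseteq S_3^*$ and its rank is $3s-s_3$. In particular $3s-s_3\leq3s_1$.

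Tensor this map with $P_{i-2}$. Restricting the source to $Z_2\otimes\Sigma$ lowers the rank by at most $s\nu_i$. Dividing the target by $(V\hook\Sigma)\otimes B$ lowers it by at most $s_1\nu_{i-1}$. In addition, the image of $L\otimes\Sigma$ contains $(V\hook\Sigma)\otimes Y$. By Step 1 and \eqref{eq:gy},
\begin{align*}
\rho(\Sigma)&\geq s_1y_{i-1}+(3s-s_3)p-s\nu_i-s_1\nu_{i-1}\\
&\geq s_1c-(3s_1-3s+s_3)p-s\nu_i.
\end{align*}
Using \eqref{eq:bounds} we obtain
\begin{equation}\label{eq:excess}
\rho(\Sigma)-sg\geq m(\Sigma):=s_1c-(3s_1-2s+s_3)w.
\end{equation}

\smallskip
\emph{Step 3: the case $s\leq2$.} In this case there is $v\in V$ with $\dim(v\hook\Sigma)=1$. This is clear for $s=1$. For $s=2$ let $V_0=\{v\in V\mid v\hook\Sigma=0\}$. The pencil $\Sigma$ of symmetric bilinear forms on $V/V_0$ has a non-zero degenerate member, and we take $v\notin V_0$ in its kernel.

Write $v\hook\eta_k=\mu_kz$, with $0\neq z\in V^*$ and scalars $\mu_k$ that are not all zero. Let $z^2\in S_2^*$ be evaluation at $z$. If \eqref{eq:bad} holds, evaluating it on $v$ gives $\sum\mu_k(z\otimes1)(\ell_k)=0$. Then $(\mu_kz^2)$ is also a solution. So among the solutions with $s\leq2$ it is enough to exclude those for which $Q$ is the space of conics through a point.

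\smallskip
\emph{Step 4: counting parameters.} The table lists the families of spaces $Q$ that remain. The number $D$ is an upper bound for the dimension of the family.
\[
\begin{array}{l|ccc|c|c}
Q&s&s_1&s_3&m(\Sigma)&D\\\hline
\text{conics through a point}&1&1&1&c-2w&2\\
\text{net of the form }vV&3&2&4&2c-4w&2\\
\text{net with }s_3=3&3&3&3&3c-6w&6\\
\text{any other net}&3&3&\leq2&\geq3c-5w&9\\
\text{pencil with a common factor}&4&3&5&3c-6w&4\\
\text{any other pencil}&4&3&4&3c-5w&8\\
\text{span of one conic}&5&3&7&3c-6w&5\\
0&6&3&10&3c-7w&0
\end{array}
\]
Only the third and fourth rows need an explanation. A net not of the form $vV$ has a basis $Q_1,Q_2,Q_3$ with $Q_1,Q_2$ coprime. The ring $C=S/(Q_1,Q_2)$ has zero socle and Hilbert function $(1,3,4,4,\ldots)$, so $s_3=4-\dim C_1Q_3\leq3$. If $s_3=3$, then two independent linear forms kill $Q_3$ in $C$, and $Q$ cuts out a scheme of length three. Such a scheme imposes independent conditions on conics, so it determines $Q$. These nets thus depend on at most six parameters.

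In every row $m(\Sigma)\geq D$. This follows from $c-2w\geq2$, together with $w\geq g\geq s$ in the fourth and sixth rows, and from $c>\lambda w$ in the last row. For a given row, the tuples $(\eta_k)$, taken up to a scalar, depend on at most $D+sg-1$ parameters. By \eqref{eq:excess}, each of them imposes at least $D+sg$ conditions on $L^g$. Hence a general point of $L^g$ satisfies \eqref{eq:bad} for none of them.
\end{proof}

\subsection{Proof of Theorem \ref{t:golden}}

We prove here that \eqref{eq:star} is sufficient. The optimality of $\lambda$ is shown in Example~\ref{e:sharp}.

\begin{proof}[Proof of Theorem \ref{t:golden}]
Suppose that $I$ satisfies \eqref{eq:star}, that $[I]\notin\Slip_{r,2}$, and that $\dim\overline I/I$ is as small as possible. Then $f(e)<r$ by Remark~\ref{r:onto}. Condition \eqref{eq:star} says that
\begin{equation}\label{eq:star2}
c_i\geq\lambda c_{i-1}\quad\text{whenever }p_i\neq0.
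\end{equation}
We first note that $p_i\neq0$ implies $\sigma-i\geq e-2$. Otherwise $\overline I_{e-3}\neq0$, so \eqref{eq:star} applies to $d=e-3$. But $f(e-2)-f(e-3)\leq e-1<r-f(e-2)$, which gives $r-f(e-3)<2(r-f(e-2))$, a contradiction.

By Lemma~\ref{l:general_b} we may assume that $g_iy_i=0$ for all $i$ and that $b$ is general. So the module $E$ of \eqref{eq:E} is generic if $c_1<3c_0$. Also, for each $i$ satisfying the assumptions of Proposition~\ref{p:linear}, its conclusion holds for the linear parts of the images under $b$ of the generators of degree $i$. Fix homogeneous bases of $G^0$ and $G^1$, and identify $U_j$ with the span of the basis elements of $G^1$ of degree $j$.

\smallskip
\emph{Step 1.} We find a non-zero linear map $\psi_0\colon G^1_0\to P_0$ with two properties. First, the induced map $V\otimes G^1_0\to P_1$ kills $b(G^0_1)$. Second, if $P'\subseteq P$ is generated by the image of $\psi_0$ and $q_i=\dim P'_i$, then
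\begin{equation}\label{eq:first}
c_1-q_1\geq\lambda(c_0-q_0).
\end{equation}
If $p_1=0$, or if $c_1\geq3c_0$ and hence $g_1=0$, any bijection $\psi_0$ works.

Otherwise $\lambda c_0<c_1<3c_0$. The first property amounts to $g_1p_1\leq(3c_0-c_1)c_1<c_0^2$ homogeneous linear equations in $c_0^2$ unknowns, so a non-zero $\psi_0$ exists. It defines a surjection from $E$ onto the Kronecker module $(P'_0,P'_1)$. The kernel has dimension vector $(k_0,k_1)=(c_0-q_0,c_1-q_1)$. If $k_1<\lambda k_0$, then $k_0>0$ and $q_1>\lambda q_0$, so
\[
\langle(k_0,k_1),(q_0,q_1)\rangle=k_0q_0-(3k_0-k_1)q_1<k_0(q_0-q_1/\lambda)<0.
\]
This is impossible since $E$ is generic. Hence \eqref{eq:first} holds.

\smallskip
\emph{Step 2.} We extend $\psi_0$ to $\psi\colon G^1\to P'$ with $\psi b=0$. The images under $b$ of the generators of degree $i$ involve only $U_0,\ldots,U_{i-1}$. So for $i=2,3,\ldots$ it suffices to choose $\psi$ on $U_{i-1}$ so that these images are killed. If $g_i=0$ or $P'_i=0$, any choice works.

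Assume that $g_i>0$ and $P'_i\neq0$. As $P'$ is generated in degree $0$, we have $P'_j\neq0$ for $0\leq j\leq i$, and \eqref{eq:star2} applies to all these $j$. Thus $c_{i-1}\geq3$, with equality only if $i=2$. In the case of equality $c_2\geq8$, and $\nu_2\geq1$ because $VP_0\neq0$. Then $g_2=0$ by \eqref{eq:gy}, contrary to our assumption. So $c_{i-1}\geq4$ and Proposition~\ref{p:linear} applies. Since $P'_i=S_2P'_{i-2}$, it shows that the map
\[
\Hom_\Bbbk(U_{i-1},P'_{i-1})\to(P'_i)^{g_i}
\]
given by the linear parts is surjective. We can therefore choose $\psi$ on $U_{i-1}$ to cancel the contribution of $U_0,\ldots,U_{i-2}$.

\smallskip
\emph{Step 3.} Lemma~\ref{l:step} gives $[I']\notin\Slip_{r,2}$ with $r-H_{S/\overline{I'}}(\sigma-i)=c_i-q_i$. We check that $I'$ satisfies \eqref{eq:star}. Let $I'$ and $\overline{I'}$ differ in degree $\sigma-i$. Then $p_i\neq0$, and we need $c_i-q_i\geq\lambda(c_{i-1}-q_{i-1})$. For $i=0$ the right-hand side is zero, and for $i=1$ this is \eqref{eq:first}. For $i\geq2$, Lemma~\ref{l:growth} and \eqref{eq:star2} give
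\[
c_i-q_i\geq\lambda c_{i-1}-2q_{i-1}\geq\lambda(c_{i-1}-q_{i-1}).
\]
As $P'\neq0$, this contradicts the minimality of $\dim\overline I/I$.
\end{proof}

\subsection{Proof of Theorem \ref{t:two_degrees}}

\begin{proof}[Proof of Theorem \ref{t:two_degrees}]
By the observation at the start of this section we have $d\in\{e-2,e-1,e\}$. Hence $f(j)=\dim S_j$ for $j<d$, and $\delta_j=0$ for $j>d+1$.

\smallskip
\emph{Necessity.} The locus $\mathcal U\subseteq\Hilb_S^f$ of saturated ideals is smooth \cite[Thms.~1.5 and 1.6]{JM}, with tangent space $\Hom_S(J,S/J)_0$ at $[J]$. Let $0\to F_1\to F_0\to J\to0$ be the minimal resolution. The module $\Ext^1_S(J,S)$ is killed by $J$, so it equals $\Ext^1_S(J,S/J)$. By local duality its degree zero part has dimension $r$. Apply $\Hom_S(-,S/J)_0$ to the resolution. With $n_j=\beta_{0,j}(J)-\beta_{1,j}(J)$, so that $\sum n_j=1$, we get
\[
\dim\mathcal U=r+\sum_jn_jf(j)=2r-\sum_jn_j\delta_j.
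\]
Put $m_j=\dim S_j-h(j)$. Then $n_j=0$ for $j<d$, while $n_d=m_d+\varepsilon_d$ and $n_{d+1}=m_{d+1}+\varepsilon_{d+1}-3n_d$.

A point of $\mathcal H_f$ is a point $[J]\in\mathcal U$ together with subspaces $I_d\subseteq J_d$ and $I_{d+1}\subseteq J_{d+1}$, of dimensions $m_d$ and $m_{d+1}$, such that $V\otimes I_d\to J_{d+1}/I_{d+1}$ vanishes. These data form the zero locus of a section of a vector bundle of rank $3m_d\varepsilon_{d+1}$ on a product of Grassmann bundles over $\mathcal U$. The locus is non-empty by Remark~\ref{r:onto}. Therefore
\[
\dim\mathcal H_f\geq\dim\mathcal U+m_d\varepsilon_d+m_{d+1}\varepsilon_{d+1}-3m_d\varepsilon_{d+1}=2r-\chi.
\]
In the last equality we used that $m_j\neq0$ implies $\varepsilon_j=\delta_j$ and $\varepsilon_{j+1}=\delta_{j+1}$. The non-saturated ideals form a proper closed subset of the irreducible $2r$-dimensional set $\Slip_{r,2}$. So $\mathcal H_f\subseteq\Slip_{r,2}$ forces $\chi>0$.

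\smallskip
\emph{Sufficiency.} For $d=e-2$ use Remark~\ref{r:onto}. For $d=e$ we have $\chi=\delta_d^2-3\delta_d\delta_{d+1}+\delta_{d+1}^2$ and $\delta_d\geq\delta_{d+1}$. So $\chi>0$ gives $\delta_d>\lambda\delta_{d+1}$, and \eqref{eq:star} holds.

Let $d=e-1$. We prove that $[I]\in\Slip_{r,2}$ whenever $\sigma=e$, $p_i=0$ for $i\geq2$, and
\[
\chi=c_0^2-(3c_0-c_1)p_1>0.
\]
Here we allow $p_1=0$. Take a counterexample with $c_0$ least. It violates \eqref{eq:star}, so $c_0\leq c_1<\lambda c_0$.

We may assume that the Kronecker module $P$ is generic. Indeed, joining $P$ by a line to a generic module gives an $R$-free $S_R$-module $\mathcal P$ with $\mathcal P/t\mathcal P=P$. Lift $G^2\to P$ to a surjection $G^2_R\to\mathcal P$. Its kernel $K$ is $R$-flat and $K/tK=\im a$. So $a$ lifts to a surjection $a_t\colon G^1_R\to K$, and $\ker a_t\to\ker a$ is surjective. Thus $b$ lifts as well, and we apply Lemma~\ref{l:deform}. By Lemma~\ref{l:general_b} we may further assume that $g_iy_i=0$ for all $i$ and that $E$ is generic.

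Since $c_0^2-g_1p_1=\chi>0$, there is a non-zero homomorphism $E\to P$. Let $P'$ be its image and let $(q_0,q_1)$ be the dimension vector of $P'$. As $E$ is generated in degree $0$, we have $q_0>0$. Extend the map $G^1_0\to P'_0$ to $\psi\colon G^1\to P'$ by zero on the other basis elements. Then $\psi b=0$, because $P_i=0$ for $i\geq2$. Lemma~\ref{l:step} gives $[I']\notin\Slip_{r,2}$, for which $c_0,c_1,p_1$ are replaced by $c_0-q_0$, $c_1-q_1$, $p_1-q_1$. By Remark~\ref{r:onto} we have $c_0-q_0>0$. Put
\[
x=\frac{c_1-q_1}{c_0-q_0},\qquad y=\frac{q_1}{q_0},\qquad z=\frac{p_1-q_1}{c_0-q_0}.
\]
The value of $\chi$ for $I'$ is $(c_0-q_0)^2\big(1-(3-x)z\big)$. To contradict the minimality of $c_0$ it remains to show that $(3-x)z<1$.

Since $E$ and $P$ are generic, we have $(3-x)y\leq1$ and $(3-y)z\leq1$. Note that $(3-u)u>1$ exactly when $\lambda^{-1}<u<\lambda$. The number $u=c_1/c_0\in[1,\lambda)$ is a convex combination of $x$ and $y$ with positive weights. If $x<u<y$, then $(3-x)y>(3-u)u>1$, which is false. So $y\leq u\leq x$, and in particular $x\geq1$ and $y<\lambda$.

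If $y<\lambda^{-1}$, then $z\leq1/(3-y)<\lambda^{-1}$ and $(3-x)z\leq2z<1$. Otherwise $\lambda^{-1}<y<\lambda$, so $z\leq1/(3-y)<y$. Then either $x\geq3$ or $(3-x)z<(3-x)y\leq1$. In all cases $(3-x)z<1$.
\end{proof}

\subsection{The range of Theorem \ref{t:golden} and the optimality of the constant}

Any finite sequence of positive integers that starts with $1,2,\ldots,e$ and is non-increasing from then on is the first difference $\Delta f$ of the Hilbert function of a set of points in $\PP^2$, see \cite{GMR}.

\begin{example}\label{e:many}
Let $c_0=1$, $c_1=3$ and $c_{i+1}=3c_i-c_{i-1}$. By induction $c_{i+1}>\lambda c_i$. For $k\geq1$ put $e=2c_k-c_{k-1}$ and
\[
\Delta f=(1,2,\ldots,e,\ c_k-c_{k-1},\ c_k-c_{k-1},\ c_{k-1}-c_{k-2},\ldots,c_0-c_{-1}),
\]
where $c_{-1}=0$. Then $r=\dim S_{e-1}+e$, and $f$ differs from $h_{r,2}$ in the $k+1$ degrees $e,\ldots,e+k$, by $c_k,\ldots,c_0$. Theorem~\ref{t:golden} gives $\mathcal H_f\subseteq\Slip_{r,2}$. For $k=2$ we get $r=104$, and $f$ takes the values $96,101,103$ in degrees $13,14,15$.
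\end{example}

\begin{example}\label{e:sharp}
Let $\lambda'<\lambda$. Choose positive integers $x,y$ with $\max\{2,\lambda'\}\leq x/y<\lambda$. Put $e=2x-y$ and
\[
\Delta f=(1,2,\ldots,e,\ x-y,\ x-y,\ y).
\]
Then $r=\dim S_{e-1}+e$, and $f$ differs from $h_{r,2}$ exactly in degrees $e$ and $e+1$, by $x$ and $y$. So \eqref{eq:star} holds with $\lambda'$ in place of $\lambda$. However $\chi=x^2-3xy+y^2<0$, and $\mathcal H_f\not\subseteq\Slip_{r,2}$ by Theorem~\ref{t:two_degrees}. This proves the last assertion of Theorem~\ref{t:golden}.
\end{example}

\begin{thebibliography}{99}\itemsep0em

\bibitem{BB} W.~Buczy\'nska and J.~Buczy\'nski. Apolarity, border rank, and multigraded Hilbert scheme. \emph{Duke Math. J.} 170, 2021.

\bibitem{DV} K.~De Naeghel and M.~Van den Bergh. On incidence between strata of the Hilbert scheme of points on $\PP^2$. arXiv:math/0503731.

\bibitem{GMR} A.~V. Geramita, P.~Maroscia and L.~G. Roberts. The Hilbert function of a reduced $k$-algebra. \emph{J. London Math. Soc. (2)} 28, 1983.

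\bibitem{HS} M.~Haiman and B.~Sturmfels. Multigraded Hilbert schemes. \emph{J. Algebraic Geom.} 13, 2004.

\bibitem{HMP} R.~Hartshorne, M.~Martin-Deschamps and D.~Perrin. Triades et familles de courbes gauches. arXiv:math/9803111.

\bibitem{JM} J.~Jelisiejew and T.~Ma\'ndziuk. Limits of saturated ideals. arXiv:2210.13579.

\bibitem{Man} T.~Ma\'ndziuk. Identifying limits of ideals of points in the case of projective space. arXiv:2011.14692.

\bibitem{Man23} T.~Ma\'ndziuk. Limits of ideals of points in a toric variety. arXiv:2306.08104.

\bibitem{Man26} T.~Ma\'ndziuk. Border rank lower bounds beyond weak border apolarity. arXiv:2609.12121.

\bibitem{MV} T.~Ma\'ndziuk and E.~Ventura. Border apolarity and varieties of sums of powers. arXiv:2310.19625.

\bibitem{Rie} C.~Riedtmann. Degenerations for representations of quivers with relations. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 19, 1986.

\bibitem{Sch} A.~Schofield. General representations of quivers. \emph{Proc. London Math. Soc. (3)} 65, 1992.

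\bibitem{Zwa} G.~Zwara. Degenerations of finite-dimensional modules are given by extensions. \emph{Compositio Math.} 121, 2000.

\end{thebibliography}

\end{document}
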